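\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\FA{\mathfrak F}
\def\cC{\mathcal C}
\def\cI{\mathcal I}
\def\cR{\mathcal R}
\def\FNSx{F\langle x,x^*\rangle}
\newcommand{\rr}[1]{\sqrt[\mathrm{rr}]{#1}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the NC real Nullstellensatz]
{A Short Proof of the Non-commutative Real Nullstellensatz for Left Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short, elementary proof of the real Nullstellensatz
of Cimpri\v c, Helton, McCullough and Nelson for finitely generated left
ideals in a real or complex free $*$-algebra.

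First we show, by one finite-dimensional separation argument, that every
real left ideal agrees up to any prescribed degree with the annihilator
of a vector in a finite-dimensional $*$-representation. Applied to the
real radical, this gives the Nullstellensatz. There is no need to know
that the real radical is finitely generated.

Next we recover that finite generation, with its degree bound, as a
consequence. The proof of the Nullstellensatz also applies to modules of
row vectors.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to simplify the proof of the main theorem
of \cite{chmn}, which describes the polynomials that vanish on the zero
set of a finitely generated left ideal in a free $*$-algebra. Subsections
\ref{subsec:zeros} and \ref{subsec:rad} recall the terminology of
\cite{chmn}, and Subsection \ref{subsec:results} states the results.

Our model is Bergman's proof of the Nullstellensatz for free algebras
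without involution \cite[Theorem 6.3]{hm}. For other proofs of the real
Nullstellensatz see \cite{nel}, \cite{hkn} and \cite{cim}. They are
compared with ours in Subsection \ref{subsec:compare}.

\subsection{Points and Zeros}
\label{subsec:zeros}

Throughout, $F\in\{\RR,\CC\}$ and $\FA=\FNSx$ is the free $*$-algebra on
$x=(x_1,\ldots,x_g)$. The words in the \textit{letters} $x_j,x_j^*$ form
a basis of $\FA$. The involution reverses words, exchanges $x_j$ with
$x_j^*$ and conjugates scalars. The polynomials of degree at most $d$
form a finite-dimensional space $\FA_d$. For a left ideal $J$ we put
$J_d=J\cap\FA_d$.

A \textit{$*$-representation} is a unital $F$-algebra homomorphism $\pi$
from $\FA$ to the linear operators on an inner product space over $F$
such that $\langle\pi(a)u,v\rangle=\langle u,\pi(a^*)v\rangle$ for all
$a,u,v$. Inner products are linear in the first variable. The class of
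all $*$-representations is denoted by $\cR$, and the class of
finite-dimensional ones by $\Pi$. Since $\FA$ is free, any operators
$X_1,\ldots,X_g$ on a finite-dimensional inner product space determine a
$\pi\in\Pi$ with $\pi(x_j)=X_j$ and $\pi(x_j^*)=X_j^*$.

Let $\cC$ be $\cR$ or $\Pi$. A \textit{$\cC$-point} $(\pi,v)$ consists of
a representation $\pi\in\cC$ and a vector $v$ in its space. Its
\textit{annihilator} is the left ideal
\[
 \cI(\pi,v)=\{a\in\FA\mid \pi(a)v=0\}.
\]
The point is a \textit{zero} of a left ideal $I$ if
$I\subseteq\cI(\pi,v)$. It is enough to check this on generators of $I$.

\subsection{Real Ideals and Radicals}
\label{subsec:rad}

The \textit{$\cC$-saturation} $\sqrt[\cC]{I}$ is the intersection of the
annihilators of all $\cC$-points which are zeros of $I$. The equality
$\sqrt[\cC]{I}=I$ is called the \textit{left nullstellensatz property for
$\cC$-points}.

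A left ideal $J$ is \textit{real} if, for all finite families
$a_1,\ldots,a_r\in\FA$,
\[
 \sum_{i=1}^r a_i^*a_i\in J+J^*
 \quad\Longrightarrow\quad a_1,\ldots,a_r\in J.
\]
This condition passes to intersections. Hence every left ideal $I$ lies
in a smallest real left ideal, its \textit{real radical} $\rr{I}$. The
following observation from \cite[\S1.2]{chmn} is the easy half of the
Nullstellensatz.

\begin{lemma}
\label{lem:easy}
The annihilator of an $\cR$-point is real. Consequently, every left ideal
$I$ satisfies
\[
 I\subseteq\rr{I}\subseteq\sqrt[\cR]{I}\subseteq\sqrt[\Pi]{I}.
\]
\end{lemma}

\begin{proof}
If $\sum a_i^*a_i=b+c^*$ with $b,c\in\cI(\pi,v)$, then
\[
 \sum\|\pi(a_i)v\|^2=\langle\pi(b)v,v\rangle+\langle v,\pi(c)v\rangle=0,
\]
so all $a_i$ lie in $\cI(\pi,v)$. Thus $\sqrt[\cR]{I}$ is an intersection
of real left ideals containing $I$, and it contains $\rr{I}$. The last
inclusion holds because $\Pi\subseteq\cR$.
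\end{proof}

\subsection{Statement of Results}
\label{subsec:results}

The theorem to be proved is the following.

\begin{thm}[{\cite[Theorem 1.6]{chmn}}]
\label{thm:main}
If $I$ is a finitely generated left ideal of $\FNSx$, then
\[
 I\subseteq\rr{I}=\sqrt[\cR]{I}=\sqrt[\Pi]{I}.
\]
In particular, $I$ has the left nullstellensatz property for $\Pi$-points
exactly when it is real.
\end{thm}

We deduce it from a statement in which generators do not appear.

\begin{thm}
\label{thm:local}
Let $J\ne\FA$ be any real left ideal and let $d\ge0$. There is a
$\Pi$-point $(\pi,v)$, on a space of dimension $\dim(\FA_d/J_d)$, such
that
\[
 \cI(\pi,v)\cap\FA_d=J_d.
\]
\end{thm}

The point in Theorem \ref{thm:local} need not be a zero of $J$. But if
$J=\rr{I}$ and $d$ is large, it is a zero of $I$, and Theorem
\ref{thm:main} asks for no more. This is why no information about the
structure of $\rr{I}$ is needed.

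Section \ref{sec:proof} proves both theorems. Beyond linear algebra and
elementary compactness, it uses only the following consequence of
Carath\'eodory's theorem: in a finite-dimensional real vector space, the
convex hull of a compact set is compact \cite[Theorem 17.2]{roc}.

Section \ref{sec:further} is not needed for Theorem \ref{thm:main}. It
contains an example, the finite generation of $\rr{I}$, and the extension
to row vectors.

\section{The Nullstellensatz for \texorpdfstring{$\FNSx$}{the Free *-Algebra}}
\label{sec:proof}

In the next two subsections, fix a real left ideal $J\ne\FA$, an integer
$d\ge0$, and a subspace $V$ with
\[
 \FA_d=J_d\oplus V.
\]
Then $V\cap J=\{0\}$, and $V\neq\{0\}$ because $1\notin J$.

\subsection{A Separating Functional}

\begin{lemma}
\label{lem:L}
There is an $F$-linear functional $L$ on $\FA$ such that
\begin{enumerate}
\item[(i)] $L(a)=0$ for all $a\in J$;
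\item[(ii)] $L(a^*)=\overline{L(a)}$ for all $a\in\FA$;
\item[(iii)] $L(a^*a)>0$ for all nonzero $a\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\colon\FA\to\FA/(J+J^*)$ be the quotient map of vector spaces,
and let $S$ be the unit sphere of a norm on $V$. The set
\[
 K=\operatorname{conv}\{\rho(a^*a)\mid a\in S\}
\]
is the convex hull of a compact subset of the finite-dimensional space
$\rho(\FA_{2d})$, so it is compact. It does not contain $0$. Indeed, if
$\sum t_ia_i^*a_i\in J+J^*$ with $t_i>0$ and $a_i\in S$, then
$\sqrt{t_i}\,a_i\in J$ because $J$ is real, contrary to $V\cap J=\{0\}$.

Choose an inner product $(\cdot,\cdot)$ on $\rho(\FA_{2d})$ and a point
$k_0\in K$ of least norm. By convexity, $\re(k,k_0)\ge(k_0,k_0)>0$ for
all $k\in K$. Let $f$ be any linear extension of $(\cdot,k_0)$ to
$\FA/(J+J^*)$, and put
\[
 L(a)=f(\rho(a))+\overline{f(\rho(a^*))}.
\]
This functional is $F$-linear and satisfies (i) and (ii). For $a\in S$ we
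have $L(a^*a)=2\re f(\rho(a^*a))>0$, which gives (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
\label{subsec:local}

\begin{proof}
By (ii) and (iii), $\langle a,b\rangle=L(b^*a)$ is an inner product on
$V$. Since $V$ is finite-dimensional, for each letter $y$ there is a
unique operator $\pi(y)$ on $V$ with
\[
 \langle\pi(y)a,b\rangle=L(b^*ya)\qquad(a,b\in V).
\]
By (ii), $L(b^*y^*a)=\overline{L(a^*yb)}$, that is, $\pi(y^*)=\pi(y)^*$.
So these operators define a representation $\pi\in\Pi$.

For $p\in\FA_d$, let $[p]$ be the element of $V$ congruent to $p$ modulo
$J$. Let $y$ be a letter and $w$ a word of length less than $d$. Since
$J$ is a left ideal, $b^*y[w]\equiv b^*yw\equiv b^*[yw]$ modulo $J$ for
every $b\in V$. Hence, by (i),
\[
 \langle\pi(y)[w],b\rangle=L(b^*y[w])=L(b^*[yw])=\langle[yw],b\rangle .
\]
Thus $\pi(y)[w]=[yw]$. With $v=[1]$, induction on the length of words and
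linearity give
\[
 \pi(p)v=[p]\qquad(p\in\FA_d).
\]
The right side is zero exactly when $p\in J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:main}

\begin{proof}
Let $p_1,\ldots,p_k$ generate $I$, and suppose that $q\notin\rr{I}$.
Choose $d$ with $p_1,\ldots,p_k,q\in\FA_d$. Theorem \ref{thm:local},
applied to $J=\rr{I}$, gives a $\Pi$-point with
\[
 \pi(p_1)v=\cdots=\pi(p_k)v=0,\qquad \pi(q)v\ne0.
\]
Hence $q\notin\sqrt[\Pi]{I}$. This proves $\sqrt[\Pi]{I}\subseteq\rr{I}$,
and Lemma \ref{lem:easy} supplies the other inclusions. The last
assertion follows because $I$ is real exactly when $I=\rr{I}$.
\end{proof}

\subsection{Relation to Earlier Proofs}
\label{subsec:compare}

Both devices used above are known. Lemma \ref{lem:L} is a coordinate-free
form of the first step in the proof of \cite[Theorem 4.1]{chmn}; see also
\cite[\S5]{nel}. The operators in Subsection \ref{subsec:local} come from
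the truncated GNS construction, which McCullough and Putinar \cite{mp}
combine with Carath\'eodory's theorem and separation to study sums of
squares. The identity $\pi(p)v=[p]$ modulo a left ideal is the core of
Bergman's argument; see \cite{hm}, \cite{hmp} and \cite[\S3]{vol}. A
similar compression appears in \cite[Proposition 4.2]{chmn}.

Our contribution is to apply these two steps directly to $\rr{I}$, in a
single degree, and to observe that nothing else is required. The earlier
proofs compare as follows.

\begin{enumerate}
\item
The proof in \cite{chmn} analyzes the leading terms of $I$ and $I+I^*$
(Section 2 there) and uses an algorithm to show that $\rr{I}$ is finitely
generated (Section 3). It then extends a functional positively through
all degrees, forms the GNS representation, and compresses it to finite
dimensions (Section 4). The leading terms, the algorithm, the finite
generation and the positive extension are all absent here.

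\item
Nelson \cite{nel} proves the theorem for row vectors, after developing
right chip spaces and monomial orders adapted to them. Helton, Klep and
Nelson \cite{hkn} obtain it from a Positivstellensatz which builds on the
same machinery. We use no orders or normal forms.

\item
Cimpri\v c \cite[Corollary 6.10]{cim} has recently given an algebraic
proof without the GNS construction or Gr\"obner bases. It combines two
theorems: separation by finite-dimensional evaluations for finitely
generated real submodules \cite[Theorem 6.4]{cim}, and finite generation
of the real radical \cite[Theorem 6.8]{cim}. Here Theorem \ref{thm:local}
takes the place of the first. Since it applies to every proper real left
ideal, the second is not needed.
\end{enumerate}

These papers also contain further results, notably algorithms for
computing $\rr{I}$, which we do not address.

\section{Further Remarks and Consequences}
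\label{sec:further}

\subsection{An Example}

Theorem \ref{thm:main} fails without finite generation
\cite[\S2.2]{chkmn}. The familiar representation of the Weyl algebra
shows how this is compatible with Theorem \ref{thm:local}.

\begin{exa}
Let $g=1$ and give $F[t]$ the inner product
$\langle t^m,t^n\rangle=n!\,\delta_{mn}$. Let $\pi(x_1)$ be
differentiation and $\pi(x_1^*)$ multiplication by $t$. Then
$J=\cI(\pi,1)$ is a proper real left ideal. Compressing the two operators
to the polynomials of degree at most $d$ gives a point as in Theorem
\ref{thm:local}.

On the other hand, $J$ contains $(x_1x_1^*-x_1^*x_1-1)\FA$. If a
$\Pi$-point $(\sigma,u)$ is a zero of $J$, then the identity operator on
$\sigma(\FA)u$ is a commutator. Taking traces gives $u=0$. So none of the
points from Theorem \ref{thm:local} is a zero of $J$, and
$\sqrt[\Pi]{J}=\FA$. \qed
\end{exa}

\subsection{Generators of \texorpdfstring{$\rr{I}$}{the Real Radical}}

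The next result is contained in \cite[Theorem 3.1]{chmn}, where it is a
step towards the Nullstellensatz. It follows from Theorem \ref{thm:local}
by adding one row and one column to the matrices.

\begin{prop}
\label{prop:fg}
Let $I$ be a left ideal generated by polynomials of degree at most $d$,
where $d\ge1$, and let $J=\rr{I}$. Then $J$ is generated by $I$ and
$J_{d-1}$. In particular, $J$ is finitely generated.
\end{prop}

\begin{proof}
If $J=\FA$, then $1\in J_{d-1}$, so assume $J\ne\FA$. Let $N\subseteq J$
be the left ideal generated by $I$ and $J_{d-1}$. Suppose that $N\neq J$,
and choose $q\in J\setminus N$ of least degree $e$. Then $e\ge d$ and
$J_{e-1}\subseteq N$. Moreover $q\notin N_e+\FA_{e-1}$, since otherwise
the second summand would lie in $J_{e-1}\subseteq N$. Hence there is a
linear functional $\varphi$ on $\FA_e$ which vanishes on $N_e+\FA_{e-1}$
and has $\varphi(q)=1$.

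Let $(\pi,v)$, on the space $V$, be given by Theorem \ref{thm:local} for
$J$ and $e$. If $a\in\FA_{e-1}$ and $\pi(a)v=0$, then
$a\in J_{e-1}\subseteq N$, so $\varphi(ya)=0$ for every letter $y$.
Therefore there are linear maps $\alpha_y\colon V\to F$ with
\[
 \alpha_y(\pi(a)v)=\varphi(ya)\qquad(a\in\FA_{e-1}).
\]
The operators
\[
 \sigma(y)=\begin{pmatrix}\pi(y)&(\alpha_{y^*})^*\\ \alpha_y&0\end{pmatrix}
\]
on the orthogonal sum $V\oplus F$ satisfy $\sigma(y^*)=\sigma(y)^*$, so
they define a $*$-representation. Since $\varphi$ vanishes on
$\FA_{e-1}$, induction on the length of words gives
\[
 \sigma(p)\begin{pmatrix}v\\0\end{pmatrix}
 =\begin{pmatrix}\pi(p)v\\ \varphi(p)\end{pmatrix}
 \qquad(p\in\FA_e).
\]
The right side vanishes on $N_e$, which contains the generators of $I$,
and it does not vanish at $q$. By Lemma \ref{lem:easy}, this contradicts
$q\in\rr{I}$.
\end{proof}

\subsection{Row Vectors}

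Let $J$ be a left submodule of $\FA^{1\times n}$, and let $\widehat J$ be
the space of $n\times n$ matrices whose rows lie in $J$. As in
\cite{nel}, call $J$ real if
$\sum a_i^*a_i\in\widehat J+\widehat J^{\,*}$, for rows $a_i$, forces all
$a_i\in J$. A point now carries $n$ vectors $v=(v_1,\ldots,v_n)$, and a
row $p=(p_1,\ldots,p_n)$ has the value $\pi(p)v=\sum_k\pi(p_k)v_k$.

Our proofs of Theorems \ref{thm:main} and \ref{thm:local} apply to
submodules with the following changes. This recovers Nelson's
Nullstellensatz for row vectors \cite[Theorem 1.3]{nel}.
\begin{enumerate}
\item
In Lemma \ref{lem:easy}, apply the hermitian functional
$A\mapsto\sum_{k,l}\langle\pi(A_{kl})v_l,v_k\rangle$. It sends $a^*a$ to
$\|\pi(a)v\|^2$ and vanishes on matrices whose rows annihilate $v$.
\item
In Lemma \ref{lem:L}, let $V$ be a complement of $J_d$ among the rows of
degree at most $d$, and let $\rho$ be the quotient map of $M_n(\FA)$ by
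$\widehat J+\widehat J^{\,*}$. Then $L$ is a functional on $M_n(\FA)$
which vanishes on $\widehat J$.
\item
In Subsection \ref{subsec:local}, replace the words $w$ by the rows
$we_k$, where $e_1,\ldots,e_n$ are the standard unit rows, and put
$v_k=[e_k]$. The congruences hold modulo $\widehat J$, because
$b^*c\in\widehat J$ for every row $b$ and every $c\in J$.
\end{enumerate}

\end{document}
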